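\documentclass[english,11pt]{smfart}
\usepackage{amsmath,amssymb,smfthm}
\usepackage{mathrsfs}

\newcommand{\wassd}{\operatorname{W}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\ldim}{\operatorname{\underline{M}-dim}}

\title[The critical parameter of Wasserstein spaces]{A short computation of the critical parameter of Wasserstein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kloeckner proved that the Wasserstein space of a compact $d$-manifold has power-exponential critical parameter $d$. We give a short, self-contained proof, in which the lower bound comes from comparing the volume of an $\ell^1$ ball with that of a box. It needs neither an embedding theorem nor the existence of Frostman measures. The same argument applies to every compact metric space and every transport exponent: the critical parameter is always the lower Minkowski dimension of the base space.
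\end{abstract}

\maketitle

\section{Introduction}

The probability measures on a compact metric space $X$, endowed with the $L^p$ optimal transport distance, form the Wasserstein space $\mathscr{W}_p(X)$. Its Hausdorff dimension is infinite as soon as $X$ is infinite. One can still measure its size by replacing the functions $r^s$ with $\exp(-r^{-s})$ in the definition of Hausdorff dimension. This gives the \emph{power-exponential critical parameter} $\crit_{\mathscr{P}}$, a bi-Lipschitz invariant introduced by Kloeckner \cite{Klo12}. The aim of this note is to compute it as directly as possible.

\subsection{Largeness of Wasserstein spaces}

We give a new proof of the following result \cite[Theorem 1.7]{Klo12}.

\begin{theo}[Kloeckner]\label{theo:manifolds}
Let $X$ be a compact Riemannian manifold of dimension $d$ or, more generally, a compact metric space of upper Minkowski dimension $d$ that contains a bi-Lipschitz image of $[0,1]^d$. Then
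\[\crit_{\mathscr{P}}\mathscr{W}_2(X)=d.\]
\end{theo}

The hypotheses will only serve to identify the lower Minkowski dimension $\ldim X$, so that we obtain the following at no extra cost.

\begin{theo}\label{theo:general}
For every non-empty compact metric space $X$ and every $p\in[1,\infty)$,
\[\crit_{\mathscr{P}}\mathscr{W}_p(X)=\ldim X.\]
\end{theo}

The upper bound is a matter of counting, and ours is a variant of \cite[Proposition 7.4]{Klo12} and \cite[Theorem A.1]{BGV}. The difficulty is in the lower bound. In \cite{Klo12} it takes three steps: packing infinitely many cubes into $[0,1]^d$, using them to embed a Hilbert cube into $\mathscr{W}_2(X)$, and estimating the measure of small balls in the Hilbert cube by an induction involving rearrangements and Wallis integrals.

Kloeckner later gave two proofs that $\crit_{\mathscr{P}}\mathscr{W}_p(X)$ is at least the Hausdorff dimension of $X$ \cite{Klo15}. One relies on the ultrametric skeleton theorem of Mendel and Naor. The other, in Section 6 of that paper, is the closest to ours. It uses a Frostman measure to select a sequence of well isolated points of $X$, and embeds an infinite-dimensional $\ell^1$ cube by varying the masses of these points. It then invokes the critical parameter of that cube, which is obtained by adapting the Hilbert cube computation.

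Theorem \ref{theo:general} can also be deduced from more recent work. Berger and Bochi, with Peyre, bound the covering numbers of $\mathscr{W}_p(X)$ from below by means of large deviations and separated sets for the Hamming distance \cite[Theorem 1.3]{BB}. Matt, Riegler and Voigtlaender \cite{MRV} show that covering numbers determine $\crit_{\mathscr{P}}$ for compact convex subsets of Banach spaces, and $\mathscr{W}_1(X)$ is such a set by Kantorovich duality. Our contribution is therefore the proof rather than the statement. None of the results just mentioned is used below.

\subsection{Slices instead of embeddings}

From \cite[Section 6]{Klo15} we borrow the idea of putting independent uniform masses on a sequence of points. However, we only compare measures whose masses agree after some rank $n$. The common tail cancels against any test function, so it does not matter where its atoms lie: it is enough that the points of rank at most $n$ be far \emph{from one another}. This is achieved for all $n$ at once by the farthest-point rule, familiar from the work of Gonzalez \cite{Gon} on clustering.

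Once the tail is frozen, as is commonly done for small ball estimates of random series, the first $n$ masses range over a box whose volume is roughly $1/n!$. A set of small diameter confines them to an $\ell^1$ ball of small radius $R$, whose volume is $(2R)^n/n!$. The factorials cancel, and the ratio is exponentially small in $n$, which is what the lower bound requires.

\section{Critical parameters}

For $s>0$, put $f_s(r)=\exp(-r^{-s})$ and $f_s(0)=0$. Given a metric space $Y$, let
\[\Lambda_{f_s}(Y)=\lim_{\delta\to0}\ \inf\sum_i f_s(\diam E_i),\]
the infimum being taken over the countable coverings of $Y$ by closed sets $E_i$ of diameter at most $\delta$. With the convention $\sup\emptyset=0$, one defines
\[\crit_{\mathscr{P}}Y=\sup\{s>0\mid\Lambda_{f_s}(Y)>0\}.\]

From now on $(X,\dist)$ is a non-empty compact metric space. Let $N(X,\varepsilon)$ be the least number of closed balls of radius $\varepsilon$ that cover $X$. The lower Minkowski dimension is
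\[\ldim X=\liminf_{\varepsilon\to0}\frac{\log N(X,\varepsilon)}{\log(1/\varepsilon)}\in[0,+\infty],\]
and the upper one is the corresponding upper limit.

\section{Wasserstein spaces}

Fix $p\in[1,\infty)$. The space $\mathscr{W}_p(X)$ consists of the Borel probability measures on $X$, with the distance
\[\wassd_p(\mu,\nu)=\inf_\Pi\left(\int\dist(x,y)^p\,\Pi(dx\,dy)\right)^{1/p}.\]
Here $\Pi$ runs over the transport plans, that is, the measures on $X\times X$ with marginals $\mu$ and $\nu$. We need two standard bounds for atomic measures.

\begin{lemm}\label{lemm:atoms}
Let $\mu=\sum_{k\geqslant0}u_k\delta_{x_k}$ and $\nu=\sum_{k\geqslant0}v_k\delta_{x_k}$, where $(u_k)$ and $(v_k)$ are finite or infinite probability vectors, and let $\sigma=\sum_{k\geqslant1}|u_k-v_k|$. Then
\begin{equation}\label{eq:above}
\wassd_p(\mu,\nu)\leqslant\sigma^{1/p}\diam X.
\end{equation}
If $x_0,\dots,x_n$ are at mutual distances at least $r$ and $u_k=v_k$ for all $k>n$, then
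\begin{equation}\label{eq:below}
\wassd_p(\mu,\nu)\geqslant r\sigma/2.
\end{equation}
\end{lemm}

\begin{proof}
The differences $u_k-v_k$ add up to zero, so the number
\[m=\sum_{k\geqslant0}(u_k-v_k)_+=\frac12\sum_{k\geqslant0}|u_k-v_k|\]
lies between $\sigma/2$ and $\sigma$. Leaving a mass $\min(u_k,v_k)$ at each $x_k$ and moving the remaining mass $m$ gives \eqref{eq:above}.

For \eqref{eq:below}, let $\varphi$ be the distance to the non-empty set $\{x_k\mid k\leqslant n,\ u_k\leqslant v_k\}$. It is $1$-Lipschitz, vanishes on this set, and is at least $r$ at the other points among $x_0,\dots,x_n$. Hence every transport plan $\Pi$ satisfies
\[rm\leqslant\sum_{k=0}^n(u_k-v_k)\varphi(x_k)
=\int\big(\varphi(x)-\varphi(y)\big)\,d\Pi
\leqslant\left(\int\dist(x,y)^p\,d\Pi\right)^{1/p},\]
and \eqref{eq:below} follows.
\end{proof}

\section{Largeness of Wasserstein spaces}

\subsection{Lower bound via the volume of slices}

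\begin{prop}\label{prop:lower}
If $0<s<\ldim X$, then $\Lambda_{f_s}(\mathscr{W}_p(X))\geqslant1$.
\end{prop}

\begin{proof}
\emph{The points.} Pick $x_0\in X$. For $n\geqslant1$, let $x_n$ be a point of $X$ farthest from $\{x_0,\dots,x_{n-1}\}$, and let $r_n$ be its distance to that set. The numbers $r_n$ are positive, because $X$ is infinite, and non-increasing. Thus $x_0,\dots,x_n$ are at mutual distances at least $r_n$, and $r_n\to0$ by compactness. Moreover the closed balls of radius $r_n$ centered at $x_0,\dots,x_{n-1}$ cover $X$. Fixing $t$ with $s<t<\ldim X$, we get for all large $n$
\begin{equation}\label{eq:radii}
r_n^{-t}\leqslant N(X,r_n)\leqslant n.
\end{equation}

\emph{The masses.} For $k\geqslant1$ let $a_k=c/(k\log^2(k+1))$, where $c>0$ is such that $\sum a_k=1$. Endow $Q=\prod_{k\geqslant1}[0,a_k]$ with the product $\mathbb{P}$ of the uniform probability measures. For $u\in Q$, put
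\[u_0=1-\sum_{k\geqslant1}u_k\quad\mbox{and}\quad\mu_u=\sum_{k\geqslant0}u_k\delta_{x_k}\in\mathscr{W}_p(X).\]
By \eqref{eq:above} and the summability of $(a_k)$, the map $u\mapsto\mu_u$ is continuous for the product topology, hence measurable.

\emph{The slices.} Let $E\subset\mathscr{W}_p(X)$ be a closed set of diameter $\varepsilon$, and let $n\geqslant1$. Freeze the coordinates $(u_k)_{k>n}$. By \eqref{eq:below}, the vectors $(u_1,\dots,u_n)$ for which $\mu_u\in E$ are at mutual $\ell^1$ distances at most $2\varepsilon/r_n$. They therefore lie in an $\ell^1$ ball of that radius, whose volume is $(4\varepsilon/r_n)^n/n!$. On the other hand, the box $\prod_{k=1}^n[0,a_k]$ has volume at least $(c/\log^2(n+1))^n/n!$. Taking the ratio and integrating over the frozen coordinates, we obtain
\begin{equation}\label{eq:key}
\mathbb{P}(\mu_u\in E)\leqslant\left(\frac{4\varepsilon\log^2(n+1)}{c\,r_n}\right)^n.
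\end{equation}

If $\varepsilon>0$, choose $n=\lceil\varepsilon^{-s}\rceil$. By \eqref{eq:radii}, the fraction in \eqref{eq:key} is $O(\varepsilon^{1-s/t}\log^2\frac1\varepsilon)$, so it is at most $1/e$ once $\varepsilon$ is below a threshold independent of $E$. In that case
\[\mathbb{P}(\mu_u\in E)\leqslant e^{-n}\leqslant f_s(\diam E).\]
If $\varepsilon=0$, then \eqref{eq:key} gives $\mathbb{P}(\mu_u\in E)=0$. Every countable covering $(E_i)$ of $\mathscr{W}_p(X)$ by small enough closed sets therefore satisfies
\[\sum_i f_s(\diam E_i)\geqslant\sum_i\mathbb{P}(\mu_u\in E_i)\geqslant1,\]
which proves the proposition.
\end{proof}

\subsection{Upper bound via rounding}

\begin{prop}\label{prop:upper}
If $s>\ldim X$, then $\Lambda_{f_s}(\mathscr{W}_p(X))=0$.
\end{prop}

\begin{proof}
Fix $t$ with $\ldim X<t<s$. There are arbitrarily small $\varepsilon$ for which $X$ is covered by $N\leqslant\varepsilon^{-t}$ closed balls of radius $\varepsilon$. Call their centers $y_0,\dots,y_{N-1}$, and let $M=\lceil N\varepsilon^{-p}\rceil$.

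Sending each point to the first center within distance $\varepsilon$ shows that any $\mu\in\mathscr{W}_p(X)$ is within $\varepsilon$ of a measure $\sum u_k\delta_{y_k}$. Round $u_1,\dots,u_{N-1}$ down to multiples of $1/M$ and give the excess to $y_0$. By \eqref{eq:above} with $\sigma\leqslant N/M\leqslant\varepsilon^p$, this moves the measure by at most $\varepsilon\diam X$.

There are at most $(M+1)^N$ rounded measures. So $\mathscr{W}_p(X)$ is covered by at most that many closed balls $E_i$ of diameter at most $C\varepsilon$, where $C=2(1+\diam X)$, and
\[\sum_i f_s(\diam E_i)\leqslant\exp\Big(\varepsilon^{-t}\log(\varepsilon^{-t-p}+2)-(C\varepsilon)^{-s}\Big).\]
Since $t<s$, the right-hand side tends to $0$ with $\varepsilon$.
\end{proof}

\subsection{End of the proofs}

Propositions \ref{prop:lower} and \ref{prop:upper} together give Theorem \ref{theo:general}.

\begin{proof}[Proof of Theorem \ref{theo:manifolds}]
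The cube $[0,1]^d$ has lower and upper Minkowski dimension $d$, and so do its bi-Lipschitz images. If $X$ contains such an image, then $\ldim X\geqslant d$, with equality when $X$ has upper Minkowski dimension $d$. A compact Riemannian $d$-manifold is a finite union of such images, so it satisfies both conditions. It remains to apply Theorem \ref{theo:general} with $p=2$.
\end{proof}

\begin{thebibliography}{MRV26}

\bibitem[BB21]{BB}
P.~Berger and J.~Bochi, \emph{On emergence and complexity of ergodic decompositions}, Adv. Math. \textbf{390} (2021), 107904; arXiv:1901.03300.

\bibitem[BGV07]{BGV}
F.~Bolley, A.~Guillin and C.~Villani, \emph{Quantitative concentration inequalities for empirical measures on non-compact spaces}, Probab. Theory Related Fields \textbf{137} (2007), 541--593.

\bibitem[Gon85]{Gon}
T.~F.~Gonzalez, \emph{Clustering to minimize the maximum intercluster distance}, Theoret. Comput. Sci. \textbf{38} (1985), 293--306.

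\bibitem[Klo12]{Klo12}
B.~Kloeckner, \emph{A generalization of Hausdorff dimension applied to Hilbert cubes and Wasserstein spaces}, J. Topol. Anal. \textbf{4} (2012), 203--235; arXiv:1105.0360.

\bibitem[Klo15]{Klo15}
B.~Kloeckner, \emph{A geometric study of Wasserstein spaces: ultrametrics}, Mathematika \textbf{61} (2015), 162--178; arXiv:1304.5219.

\bibitem[MRV26]{MRV}
H.~Matt, E.~Riegler and F.~Voigtlaender, \emph{Maximally spread out measures and implications for phase transitions in approximation theory}, preprint (2026), arXiv:2608.30549.

\end{thebibliography}

\end{document}
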